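\documentclass[aps,pre,amsmath,amssymb,amsfonts]{revtex4}
\usepackage{bm}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Incompressible Euler and Navier-Stokes Equations from the\\
Quantum Dynamics of a Conformal Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the incompressible Euler equation from the real-time quantum
evolution of an interacting conformal field theory, without assuming that
local equilibrium persists or that a gradient expansion holds. The theory is
the sextic $O(N)$ model in $2+1$ dimensions, at $N=\infty$ and finite charge
density, for any coupling below its stability bound. Every smooth periodic
flow is obtained, with an error bound independent of the ultraviolet cutoff.
The proof extends to the quartic model in $3+1$ dimensions, where the cutoff
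enters only through the product of its logarithm with the coupling. In a
suitable background $U(1)$ field, which does not depend on the flow, both
models follow the Navier-Stokes equation with any prescribed viscosity.
\end{abstract}

\maketitle

The theory of turbulence rests on the incompressible Navier-Stokes (NS)
equations
\begin{equation}
\partial_\tau\bm v+(\bm v\cdot\nabla)\bm v=-\nabla P+\nu\nabla^2\bm v,
\qquad \nabla\cdot\bm v=0, \label{NS}
\end{equation}
and on their $\nu=0$ case, the Euler equation. Fouxon and Oz \cite{FO} found
that Eq.~(\ref{NS}) is the slow-motion limit of relativistic conformal
hydrodynamics. They proposed to view conformal field theories (CFTs) as the
microscopic dynamics behind it. Later work treated forced flows \cite{BMW},
horizons \cite{horizon} and causal viscous fluids \cite{HRY}. On the field
theory side these derivations take hydrodynamics as given. They assume that
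the quantum state stays in local equilibrium and that its stress tensor has a
gradient expansion.

This assumption is the unproved step between the CFT and the fluid. For
non-relativistic quantum particles the Euler equations have been derived
under an ergodic hypothesis \cite{NY}, or in combined mean-field and
semiclassical limits \cite{manybody}. For classical fields they follow from
Brenier's modulated energy method \cite{Brenier}. It was applied to
Gross-Pitaevskii vortices by Serfaty \cite{Serfaty}, and to the nonlinear
Klein-Gordon equation by Lin and Wu \cite{LW} and by Salvi \cite{Salvi}. The
last two works are the closest to ours. They contain no vacuum fluctuations,
whose stress in a quantum field theory diverges with the cutoff. For quantum
CFTs at large charge, fluid descriptions have been obtained from effective
field theory \cite{charge}.

In this letter we carry out the missing step for an interacting quantum CFT,
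to our knowledge for the first time. The theory is the sextic vector model in
$d=2$ space dimensions at $N=\infty$. We treat the quartic model in $d=3$
alongside it. Let $\epsilon$ be the speed of the flow and $L$ its size, in
microscopic units. We prove that the charge current follows any smooth Euler
flow with relative error $O(\epsilon+(\epsilon L)^{-1/2})$, see
Eqs.~(\ref{euler}) and (\ref{rate}). The coupling stays fixed, so vacuum
fluctuations contribute at leading order. The main new ingredient is a bound,
uniform in the cutoff, on renormalized bilinear operators in terms of the
energy. We then obtain the NS equation in a background gauge field, see
Eq.~(\ref{visc}).

Our states are cold and charged, whereas those of \cite{FO} are hot and
neutral. The ideal hydrodynamic equations of the two agree when the chemical
potential replaces the temperature. Our viscosity is produced by the
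background field. We do not derive the thermal shear viscosity.

Set $\hbar=c=1$ and consider $N$ real scalars with the potential
$(N/\lambda)V(\lambda\phi^2/N)$, where $V(\rho)=\rho^3/6$ for $d=2$ and
$V(\rho)=\rho^2/4$ for $d=3$. At $N=\infty$ the first model is a CFT for
$0<\lambda<4\pi$, and it is unstable for $\lambda>4\pi$ \cite{BMB}. The
second is conformal up to the logarithmic running of $\lambda$. We combine
$2^{d+1}$ of the scalars into $2^d$ complex fields of unit $U(1)$ charge, with
expectation value $\sqrt{N/\lambda}\,\Phi$. The others are neutral copies of a
quantum field $\chi$ in a Gaussian state of zero mean. The exact evolution at
$N=\infty$ \cite{largeN}, which we take as the definition of the theory, is
\begin{equation}
\begin{gathered}
\partial_t^2\Phi-(\nabla-i\bm{\mathcal A})^2\Phi+\sigma\Phi=0,\qquad
\partial_t^2\chi+(\omega^2-1+\sigma)\chi=0,\\
\sigma=2V'(\rho),\qquad
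\rho=|\Phi|^2+\lambda\langle\chi^2\rangle_{\rm ren}.
\end{gathered}\label{model}
\end{equation}
Here $\bm{\mathcal A}$ is a background vector potential, which vanishes in
the derivation of the Euler equation, and
\[
\omega^2=1+k^2+k^8/\Lambda^6,\qquad \bm k=-i\nabla .
\]
The last term is a regulator, with cutoff $\Lambda\ge2$. Renormalization
subtracts the value of $\langle\chi^2\rangle$ in the massless vacuum of
infinite volume. The charge density and current, in units of $N/\lambda$, are
\[
n=-\im\bar\Phi\partial_t\Phi,\qquad
\bm J=\im\bar\Phi(\nabla-i\bm{\mathcal A})\Phi,\qquad
\partial_tn+\nabla\cdot\bm J=0 .
\]

Space is a torus of side $L$. An integral written without a measure is a
spatial average, the norms $\|\cdot\|_p$ refer to this average, and
$\tr=L^{-d}\Tr$. We write $\langle k\rangle=(1+k^2)^{1/2}\le\omega$. For
$d=2$ we fix $\lambda<4\pi$, and constants $C$ depend only on $\lambda$. For
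$d=3$ they depend only on an upper bound for $\lambda\ln\Lambda$. Constants
$C'$ may also depend on the macroscopic flow and background. Neither has any
other dependence on $\Lambda$, $L$, $\epsilon$ or the state. We assume
$L\ge C$ throughout.

Write $\chi=(2\omega)^{-1/2}(a+a^\dagger)$. The state of $\chi$ is described
by the operators $\gamma$ and $\alpha$ with kernels
$\langle a^\dagger(x')a(x)\rangle$ and $\langle a(x)a(x')\rangle$. Define
\[
E=\tr\omega\gamma,\qquad q=\langle{:}\chi^2{:}\rangle,\qquad
b=\int\frac{d^dk}{(2\pi)^d\,2\sqrt{\omega^2-1}}-\tr\frac1{2\omega},
\]
so that $\langle\chi^2\rangle_{\rm ren}=q-b$. By Poisson summation, $b$
differs from its infinite-volume value by $O(L^{-4})$, uniformly in
$\Lambda$. That value lies in $[0,1/4\pi]$ for $d=2$ and in
$[0,C\ln\Lambda]$ for $d=3$. The fluid at rest has $\gamma=\alpha=0$,
$\rho=\sigma=1$, $\Phi\propto e^{-it}$ and
$n=|\Phi|^2=n_0\equiv1+\lambda b$. Its chemical potential is our unit of
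energy. In a general state
\begin{equation}
\rho-1=(|\Phi|^2-n_0)+\lambda q. \label{rho}
\end{equation}

With $s=\sigma-1$ and $S=\frac12\omega^{-1/2}s\,\omega^{-1/2}$, the equation
for $\chi$ reads $i\dot a=\omega a+S(a+a^\dagger)$, or
\begin{equation}
i\dot\gamma=[\omega+S,\gamma]+S\bar\alpha-\alpha S,\qquad
i\dot\alpha=\{\omega+S,\alpha\}+S+S\bar\gamma+\gamma S. \label{ga}
\end{equation}
We say that a state has finite energy if
$(\Phi,\partial_t\Phi)\in H^1\times L^2$ and $E<\infty$. Then
$\omega^{1/2}\gamma\omega^{1/2}$ is trace class. Also $\omega^{1/2}\alpha$ is
Hilbert-Schmidt, since the Cauchy-Schwarz inequality gives
$\alpha\alpha^\dagger\le(1+\|\gamma\|)\gamma$. At finite cutoff
$\Tr\omega^{-1}<\infty$, so $q$ is bounded and $s\,\omega^{-1/2}$ is
Hilbert-Schmidt for $s\in L^2$. By Sobolev embedding, the nonlinear terms are
then locally Lipschitz in these norms. Picard iteration gives a unique
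solution, which continues while the norms stay bounded.

We now describe slow motions. Let $\tau=\epsilon t/L$ and $\bm y=\bm x/L$. For
a divergence-free field $\bm v$ on the unit torus put
$\bm u=\epsilon\bm v(\tau,\bm y)$, and take
$\bm{\mathcal A}=\epsilon\bm A(\tau,\bm y)$. Let
$\mathcal N(f)=\int(|f|^2+|f|^3)$ for $d=2$ and $\mathcal N(f)=\int|f|^2$ for
$d=3$. With $D_0=\partial_t+i$ and $D_j=\partial_j-i(u_j+\mathcal A_j)$,
define
\begin{equation}
\mathcal U=\lambda E+\mathcal N(\rho-1),\qquad
\mathcal F=\int\left(|D_0\Phi|^2+|\bm D\Phi|^2\right)+\mathcal U,\qquad
\Delta[\bm v]=\mathcal F^{1/2}/\epsilon . \label{dist}
\end{equation}
Thus $\Delta^2$ compares the excitation energy in the frame of the flow with
the kinetic energy of the flow. We shall show that it stays small if it is
small initially. This requires two inequalities that hold in every state of
finite energy.

The first concerns the potential $W(\rho)=V(\rho)-V(1)-(\rho-1)/2$, for which
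$W'=s/2$. We claim that
\begin{equation}
\lambda E+\int W(\rho)\ge C^{-1}\mathcal U. \label{coercive}
\end{equation}
For $d=3$ this is immediate, because $W=(\rho-1)^2/4$. For $d=2$ we have
$W=(\rho^3-3\rho+2)/6$, which is negative for $\rho<-2$. Such values occur,
since the renormalized $\chi^2$ has no sign.

To prove the claim for $d=2$, let $M(x)\ge1$ be bounded and put
$\Omega^2=\omega^2+M^2-1$. The energy of a field with frequencies $\Omega$ is
at least its zero-point energy, so
\[
E+\frac12\int(M^2-1)\Big(q+\tr\frac1{2\omega}\Big)\ge\frac12\tr(\Omega-\omega).
\]
The sum of eigenvalue differences on the right converges because
$\Tr\omega^{-1}<\infty$. The Golden-Thompson inequality \cite{Simon} gives
$\tr e^{-\zeta\Omega^2}\le\tr e^{-\zeta\omega^2}\int e^{-\zeta(M^2-1)}$.
Inserting it in
$\sqrt z=(4\pi)^{-1/2}\int_0^\infty(1-e^{-\zeta z})\zeta^{-3/2}d\zeta$, we find
\[
E+\frac12\int(M^2-1)q\ge\int\varphi(M^2-1),\qquad
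\varphi(z)=\frac12\tr\Big(\sqrt{\omega^2+z}-\omega-\frac z{2\omega}\Big).
\]
Comparison of the momentum sum with an integral gives
\[
-\varphi''(z)\le\frac18\tr(1+k^2+z)^{-3/2}\le\frac{\beta}{4\sqrt{1+z}},
\qquad \beta=\frac1{4\pi}+O(L^{-1}).
\]
We may take $\beta\ge b$. For large $L$ the number $\vartheta=\lambda\beta$
stays below a constant smaller than one. Two integrations give
$-\varphi(M^2-1)\le\beta(2M^3-3M^2+1)/6$. Choosing $M=1+\max(-q,0)/\beta$, we
obtain
\begin{equation}
E\ge\beta\int W(M),\qquad \rho\ge-\vartheta M. \label{GT}
\end{equation}
Where $\rho<-2$ it follows that
$-W(\rho)\le(\vartheta^3M^3-3\vartheta M-2)/6\le\vartheta^3W(M)$. The negative
part of $W(\rho)$ therefore has average at most $\vartheta^2\lambda E$, and
\[
\lambda E+\int W(\rho)\ge(1-\vartheta^2)\lambda E+\int\max(W(\rho),0).
\]
Finally, $(\rho-1)^2+|\rho-1|^3$ is at most $CW(\rho)$ where $\rho\ge-3/2$.
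Elsewhere $M\ge|\rho|>3/2$, and it is at most $CW(M)$. With Eq.~(\ref{GT})
this proves Eq.~(\ref{coercive}) for every $\lambda<4\pi$.

The second inequality controls the bilinears
$q_m=\langle{:}\chi\,m\chi{:}\rangle$. Here $m(\bm k)$ is any Fourier
multiplier whose derivatives of order $j=0,1,2$ are bounded by
$\langle k\rangle^{-j}$. We claim that
\begin{equation}
\mathcal N(\lambda q_m)\le C\,\mathcal U. \label{bilinear}
\end{equation}
Let $G=1+2\re(\gamma+\alpha)$ and $G'=1+2\re(\gamma-\alpha)$, where $\re$ acts
on kernels. These are the covariances of $a+a^\dagger$ and $i(a^\dagger-a)$.
The uncertainty relation $(f,Gf)(g,G'g)\ge(f,g)^2$ for real $f,g$ gives
$G'\ge G^{-1}$. For $Z=G^{1/2}-1$ we then have
\begin{equation}
Z^2\le(G^{1/2}-G^{-1/2})^2\le G+G'-2=4\re\gamma,\qquad
L^{-d}\sum_{k,l}\omega(l)|Z_{kl}|^2\le4E, \label{Z}
\end{equation}
where $Z_{kl}$ are the matrix elements between plane waves. Take a real
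orthonormal basis $e_j$ and form the $\ell^2$-valued functions
$U=(\omega^{-1/2}e_j)_j$ and $Y=(\omega^{-1/2}Ze_j)_j$. Since
$G-1=2Z+Z^2$,
\begin{equation}
2q_m=Y\cdot mY+Y\cdot mU+mY\cdot U,\qquad \int|Y|^2\le4E. \label{YU}
\end{equation}

The norm of $U$ diverges with the cutoff. We therefore split the mixed terms
at a momentum that depends on the point, adapting Rumin's proof of the
Lieb-Thirring inequality \cite{Rumin}. Both have the form $m_1Y\cdot m_2U$
with $|m_1|,|m_2|\le1$. Let $g_\kappa$ be the contribution of the modes of $U$
with $\langle l\rangle>\kappa$. Parseval's identity gives
\begin{equation}
\|g_\kappa\|_2^2\le\sum_\xi\Big(L^{-d}\sum_{\langle l\rangle>\kappa}
\frac{|Z_{l+\xi,l}|}{\sqrt{\omega(l+\xi)\omega(l)}}\Big)^2. \label{pars}
\end{equation}
For $d=2$ we have
$L^{-2}\sum_{\langle l\rangle>\kappa}\langle l+\xi\rangle^{-1}
\langle l\rangle^{-3/2}\le C\kappa^{-1/2}$ for all $\xi$. Indeed, the terms
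with $\langle l+\xi\rangle\le\kappa$ contribute at most
$C\kappa\cdot\kappa^{-3/2}$, and each of the others is bounded by
$\langle l+\xi\rangle^{-5/2}+\langle l\rangle^{-5/2}$. The Cauchy-Schwarz
inequality and Eq.~(\ref{Z}) now yield
\begin{equation}
\|g_\kappa\|_2^2\le\frac{C}{\kappa^{1/2}L^2}\sum_k\sum_{\langle l\rangle>\kappa}
\langle l\rangle^{1/2}|Z_{kl}|^2,\qquad
\int_0^\infty\|g_\kappa\|_2^2\,d\kappa\le CE. \label{tail}
\end{equation}
The remaining modes of $m_2U$ have squared norm at most $C\kappa$ at each
point. Hence
\begin{equation}
|m_1Y\cdot m_2U|\le\tfrac14|m_1Y|^2+Ch,\qquad
h(x)=\inf_{\kappa\ge0}\big(\kappa+|g_\kappa(x)|\big). \label{mixed}
\end{equation}
We have $|g_\kappa|\ge h/2$ for $\kappa\le h/2$, and
$|g_\kappa|=|g_0|\ge h$ for $\kappa<1$. So both $h^3/8$ and $h^2$ are bounded
by $\int_0^\infty|g_\kappa|^2d\kappa$, and
$\mathcal N(\lambda h)\le C\lambda E$. For $d=3$ we take $h=|g_0|$ instead.
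Equation (\ref{pars}) and
$L^{-3}\sum_l\omega(l+\xi)^{-1}\omega(l)^{-2}\le\tr\omega^{-3}\le C\ln\Lambda$
give $\|h\|_2^2\le CE\ln\Lambda$. Again $\mathcal N(\lambda h)\le C\lambda E$.

It remains to bound $Y$. Equations (\ref{YU}) and (\ref{mixed}) with $m=1$ give
$|Y|^2\le4q+Ch$. By Eq.~(\ref{rho}),
\[
\lambda|Y|^2\le4n_0+4|\rho-1|+C\lambda h .
\]
We use this where $\lambda|Y|^2>8n_0$, so that the constant can be absorbed,
and we use $\int|Y|^2\le4E$ elsewhere. The result is
$\mathcal N(\lambda|Y|^2)\le C\mathcal U$. By the Mikhlin theorem, in its
periodic and Hilbert-valued form \cite{Grafakos}, $m$ is bounded on
$\ell^2$-valued $L^4$ and $L^6$ uniformly in $L$. The same bound therefore holds
for $mY$, and Eq.~(\ref{bilinear}) follows from Eqs.~(\ref{YU}) and
(\ref{mixed}).

A first consequence is that $\Delta$ controls the observables. Combine
Eqs.~(\ref{rho}) and (\ref{bilinear}) with the identities
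$n=|\Phi|^2-\im\bar\Phi D_0\Phi$ and
$\bm J=|\Phi|^2\bm u+\im\bar\Phi\bm D\Phi$. For $|\bm u|\le1$ this gives
\begin{equation}
\big\||\Phi|^2-n_0\big\|_2\le C\mathcal F^{1/2},\qquad
\|n-n_0\|_1+\|\bm J-n_0\bm u\|_1\le C(\mathcal F^{1/2}+\mathcal F).
\label{obs}
\end{equation}

We turn to the dynamics. Let $\bm v$, $\bm A$ and a scalar $Q$ be smooth
functions of $(\tau,\bm y)$, with $\nabla\cdot\bm v=0$. Put
$\bm p=\bm v+\bm A$ and define, with derivatives in $\bm y$,
\begin{equation}
R_j=\partial_\tau p_j+v_k(\partial_kp_j-\partial_jp_k)+\partial_jQ. \label{R}
\end{equation}
The condition $\bm R=0$ is the Euler equation with the Lorentz force and
pressure $Q-v^2/2$. In the microscopic variables set $B=\bm u\cdot\nabla$,
$X=\partial_t+B$ and $D_X=D_0+u_jD_j$. The equation for $\Phi$ becomes
\[
D_0^2\Phi-\bm D^2\Phi-2iD_X\Phi+(s+u^2)\Phi=0 .
\]
We multiply it by $\overline{D_X\Phi}$, take the real part and average, cf.\
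\cite{Salvi}. The third term drops out. The commutators
$[D_0,D_j]=-i\epsilon\partial_tp_j$ and
$[D_j,D_k]=-i\epsilon(\partial_jp_k-\partial_kp_j)$ combine into the vector
$\bm F=\epsilon^2(\bm R/L-\nabla Q)$, where derivatives are now in $\bm x$. We
find
\begin{equation}
\begin{split}
\frac d{dt}\int e=\int\Big[&\partial_tu_j\re\overline{D_j\Phi}D_0\Phi
-\partial_ju_k\re\overline{D_k\Phi}D_j\Phi\\
&-\bm F\cdot(\bm J-n\bm u)-\tfrac12(s+u^2)X|\Phi|^2\Big],
\end{split}\label{de}
\end{equation}
with
$e=\frac12|D_0\Phi|^2+\frac12|\bm D\Phi|^2+u_j\re\overline{D_j\Phi}D_0\Phi$.
For finite-energy solutions the calculation is justified by mollification,
since $\sigma\Phi\in L^2$.

For the quantum field we use the Doppler-shifted energy
$\mathcal K=\tr(\omega+iB)\gamma$. It leaves out the pair creation terms of the
momentum density, which makes its time derivative normal ordered. Indeed, the
interaction contributes $-i(2\omega)^{-1/2}s\chi$ to $\dot a$. For a Hermitian
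operator $O$ it therefore contributes
\[
\int s\,\big\langle{:}\chi\,(2\omega)^{-1/2}(iOa+{\rm h.c.}){:}\big\rangle
\]
to $d(\tr O\gamma)/dt$. The factor after $\chi$ equals $-\partial_t\chi$ for
$O=\omega$. For $O=iB$ it equals $-(B+K)\chi$, where
$K=\omega^{-1/2}B\omega^{1/2}-B$. Hence
\begin{equation}
\frac{d\mathcal K}{dt}=\tr\big(i\partial_tB-[\omega,B]\big)\gamma
-\frac12\int sXq-\int s\,\langle{:}\chi K\chi{:}\rangle. \label{dK}
\end{equation}

To estimate $K$, expand $\bm u$ in plane waves. Then
$K=\sum_\xi e^{i\bm\xi\cdot\bm x}m_\xi(\bm k)$, with
\[
m_\xi(\bm k)=i(\hat{\bm u}_\xi\cdot\bm k)\,\omega(\bm k)^{1/2}
\int_0^1\bm\xi\cdot(\nabla\omega^{-1/2})(\bm k+z\bm\xi)\,dz .
\]
Uniformly in $\Lambda$, each derivative of a power of $\omega$ gains a factor
$\langle k\rangle^{-1}$, and
$\omega(\bm k)\le C\langle\xi\rangle^4\omega(\bm k+\bm\xi)$. Thus $m_\xi$ is a
multiplier allowed in Eq.~(\ref{bilinear}) times
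$C|\hat{\bm u}_\xi||\xi|\langle\xi\rangle^5$. These factors sum to at most
$C(\epsilon/L)\|\bm v\|_{H^8}$, which also bounds the operator norm of $K$.
Moreover, $\omega^{-1/2}[\omega,B]\omega^{-1/2}=-K-K^\dagger$. Since
$s=2(\rho-1)+(\rho-1)^2$ for $d=2$ and $s=\rho-1$ for $d=3$, Young's inequality
and Eq.~(\ref{bilinear}) give $\int|s\,\lambda q_m|\le C\mathcal U$. We conclude
that
\begin{equation}
\lambda\big|\tr[\omega,B]\gamma\big|
+\lambda\Big|\int s\,\langle{:}\chi K\chi{:}\rangle\Big|
\le C\frac\epsilon L\|\bm v\|_{H^8}\,\mathcal U. \label{stress}
\end{equation}
Multiplication by a $C^1$ function is bounded on $H^{1/2}$, so also
$|\tr B\gamma|\le C'\epsilon E$ and
$|\tr(\partial_tB)\gamma|\le C'\epsilon^2E/L$. At finite cutoff every term of
Eq.~(\ref{dK}) is continuous on the space of finite-energy states. The identity
therefore holds for all our solutions, by the Duhamel form of Eq.~(\ref{ga}).

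We now add the pieces. The terms $sX|\Phi|^2$ and $\lambda sXq$ cancel against
$\frac d{dt}\int W=\frac12\int sX\rho$. Charge conservation gives
$\int\nabla Q\cdot(\bm J-n\bm u)=\int QXn$. This term and the term
$u^2X|\Phi|^2$ are integrated by parts along $X$, which leads to the functional
\[
\mathcal E=\int(e+W)+\lambda\mathcal K
-\epsilon^2\int\Big[Q(n-n_0)-\frac{v^2}2\big(|\Phi|^2-n_0\big)\Big]
+C'\epsilon^4 .
\]
Take the last constant large and $\epsilon$ small. Equations (\ref{coercive})
and (\ref{obs}) then give
$C^{-1}(\mathcal F+\epsilon^4)\le\mathcal E\le C\mathcal F+C'\epsilon^4$. Since
$XQ$ and $Xv^2$ are $O(\epsilon/L)$, Eqs.~(\ref{obs})--(\ref{stress}) give
\[
\frac{d\mathcal E}{d\tau}\le\big(C\|\bm v\|_{H^8}+C'\epsilon\big)\mathcal E
+\big(C\epsilon\|\bm R\|_\infty+C'\epsilon^2\big)\mathcal E^{1/2}.
\]
By Gronwall's lemma, for $\epsilon\le1/C'$,
\begin{equation}
\Delta[\bm v](\tau)\le C\exp\Big(C\int_0^\tau\|\bm v\|_{H^8}d\tau'\Big)
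\Big(\Delta[\bm v](0)+\int_0^\tau\|\bm R\|_\infty d\tau'\Big)+C'\epsilon .
\label{main}
\end{equation}
Here $C'$ depends on the macroscopic fields only through the length of the time
interval and bounds for $\|\bm v\|_{H^8}$, $\|\partial_\tau\bm v\|_{C^1}$,
$\|\bm R\|_\infty$ and the space-time $C^1$ norm of $Q$. The estimate also
continues the solution over the whole interval.

Setting $\bm A=\bm R=0$ gives our first result. \emph{Let $\bm v$ be a smooth
solution of the incompressible Euler equation for $0\le\tau\le\tau_*$, and let
$\epsilon\le1/C'$. Every finite-energy solution of Eqs.~(\ref{model}) without
background exists on this interval and obeys}
\begin{equation}
\Delta[\bm v](\tau)\le C'\big(\Delta[\bm v](0)+\epsilon\big). \label{euler}
\end{equation}

States with small $\Delta$ exist for any initial flow, because a condensate with
several components can carry smooth vorticity \cite{MH}. Suppose
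$\epsilon L\ge1$. Take a grid $\bm x_j$ of spacing
$l_0=L/(2\lceil\sqrt{\epsilon L}\rceil)$, and smooth real functions $\zeta_j$
with $\sum_j\zeta_j^2=1$ and $|\nabla\zeta_j|\le C/l_0$. Each $\zeta_j$ is
supported in the open cube of side $2l_0$ centered at $\bm x_j$. The grid points
fall into $2^d$ parity classes $\mathcal C$, and within a class the supports are
disjoint. Assign one component to each class,
\[
\Phi_{\mathcal C}=\sqrt{n_0}\sum_{j\in\mathcal C}\zeta_j(\bm x)\,
e^{i\bm u(0,\bm x_j)\cdot(\bm x-\bm x_j)},\qquad
\partial_t\Phi=-i\Phi,\qquad \gamma=\alpha=0 .
\]
Then $\rho=1$ and
$|\bm D\Phi|^2\le C'(l_0^{-2}+\epsilon^2l_0^2/L^2)\le C'\epsilon/L$, so
$\Delta[\bm v](0)\le C'(\epsilon L)^{-1/2}$. Equations (\ref{obs}) and
(\ref{euler}) show that \emph{the solution with these data satisfies}
\begin{equation}
\sup_{\tau\le\tau_*}\Big(\Delta[\bm v]
+\Big\|\frac{\bm J}{\epsilon n_0}-\bm v\Big\|_1
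+\frac{\|n-n_0\|_1}{\epsilon}\Big)
\le C'\Big(\epsilon+\frac1{\sqrt{\epsilon L}}\Big). \label{rate}
\end{equation}
One may also start from $\gamma=(e^{\omega/T}-1)^{-1}$ with $T\le1$. Then
$0\le q\le E\le Ce^{-1/T}$, and the convergence persists if
$e^{-1/T}\ll\epsilon^2$.

The term $(\epsilon L)^{-1/2}$ is optimal for $\Delta$ whenever the flow has
vorticity. Suppose that $\varpi=\partial v_2/\partial y_1-\partial v_1/\partial
y_2$ is not identically zero. The vector $\bm j=\im\bar\Phi\bm D\Phi$ obeys
\[
\partial_1j_2-\partial_2j_1
=2\im\overline{D_1\Phi}D_2\Phi-(\epsilon/L)\varpi|\Phi|^2 .
\]
Multiply by $\varpi$, average, and use Eq.~(\ref{obs}). For $\Delta\le1$ and
small $\epsilon$ we get $1\le C'(\epsilon L\Delta^2+\Delta)$. Every state
therefore has $\Delta\ge\min(1,(\epsilon L)^{-1/2})/C'$. The parameter
$\epsilon L$ counts the quanta of circulation in the flow. Up to a constant, it
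is the Reynolds number of \cite{FO} with the chemical potential in place of the
temperature.

For $d=2$ the cutoff can be removed. Fix $\epsilon$ and $L$, and let
$\Lambda\to\infty$ in the solutions of Eq.~(\ref{rate}). Their energy norms are
bounded, and $\rho$ is bounded in $L^3$. Since $L^{4/3}\subset H^{-1/2}$, the
image under $S$ of a fixed plane wave is bounded in $L^2$. Each matrix element
of $\gamma$ and $\alpha$ is then uniformly Lipschitz in time by
Eq.~(\ref{ga}). Along a subsequence all of them converge, $b$ converges, and
$\Phi$ converges in $L^4$, uniformly in time. The first inequality of
Eq.~(\ref{tail}), with $\re(\gamma+\alpha)$ in place of $Z$, shows that momenta
above $\kappa$ contribute $O(\kappa^{-1/2})$ to $q$ in $L^2$. Hence $\rho$
converges in $L^2$ and, by interpolation, $s$ converges in $L^{4/3}$. This
suffices to pass to the limit in the equation for $\Phi$ and in each matrix
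element of Eq.~(\ref{ga}). The norms in Eq.~(\ref{rate}) are lower
semicontinuous. Thus \emph{the CFT without cutoff has weak solutions that obey
Eq.~(\ref{rate}) for every smooth Euler flow}.

We come to the viscous equation. By Eq.~(\ref{R}), a background potential adds
$-\bm A$ to the velocity that transports the canonical vorticity
$\nabla\times\bm p$. Random transport at small scales is known to produce
viscosity in two dimensions \cite{FGL}. In three dimensions vortex stretching
obstructs that argument, and the recent treatment \cite{ABL} uses
hyperviscosity. Viscosity can also be represented by averaging over translations
of the fluid particles \cite{CI}. We realize such an average with deterministic
shear pulses, and in three dimensions a second pulse removes the fluctuations
left by the first.

Let $\mathcal G$ be a map of smooth divergence-free fields that takes bounded
families in $H^{10}$ to bounded families. We call it attainable if, for each
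such family and each $\eta>0$, there are $\eta_0>0$, a time $\theta<\eta$ and a
smooth background supported in $0<\tau<\theta$ such that
\[
\epsilon+\Delta[\bm w](0)\le\eta_0\quad\Longrightarrow\quad
\Delta[\mathcal G\bm w](\theta)\le\eta
\]
for every $\bm w$ in the family and every solution of Eqs.~(\ref{model}).
Compositions of attainable maps are attainable: one chooses the last background
first, and makes the earlier ones accurate enough for it. Equations
(\ref{dist}) and (\ref{obs}) give
\begin{equation}
\Delta[\bm w']\le\Delta[\bm w]+\sqrt{n_0}\,\|\bm w'-\bm w\|_2
+C'(\epsilon\Delta[\bm w])^{1/2}. \label{switch}
\end{equation}
So $\mathcal G$ is also attainable if it is an $L^2$ limit of attainable maps,
uniformly on bounded families.

Consider a shear $\psi(\bm y)=\bm y+f(y_k)\bm e_i$, with $i\ne k$ and $f$ smooth
and periodic. Let $\psi^*\bm w=(\nabla\psi)^T\bm w\circ\psi$, and let
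$\mathbb P$ be the orthogonal projection onto divergence-free fields. The map
$\mathbb P\psi^*$ is attainable. To see this, take a smooth $\zeta$ that rises
monotonically from $0$ to $1$ inside $(0,1)$, and set
\[
\psi_\tau=\bm y+\zeta(\tau/\theta)f\bm e_i,\qquad
\bm A=\partial_\tau\psi_\tau,\qquad
\bm p=\mathbb P\psi_\tau^*\bm w,\qquad \bm v=\bm p-\bm A .
\]
Then $\partial_\tau p_j=A_l(\partial_lp_j-\partial_jp_l)-\partial_jQ$ for a
smooth $Q$, so $R_j=p_l(\partial_lp_j-\partial_jp_l)$. Both $\|\bm R\|_\infty$
and $\int_0^\theta\|\bm v\|_{H^8}d\tau$ stay bounded as $\theta\to0$.
Attainability follows from Eq.~(\ref{main}) by choosing first $\theta$ and then
$\eta_0$ small.

We write $\simeq$ for equality up to a gradient. This relation is preserved by
$\psi^*$. Subtracting the gradient of $\int_0^fw_i(\bm y+z\bm e_i)dz$, we find
for any smooth field
\begin{equation}
(\psi^*\bm w)_j\simeq w_j(\bm y+f\bm e_i)
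-\int_0^f(\partial_jw_i)(\bm y+z\bm e_i)\,dz . \label{pull}
\end{equation}
No derivative of $f$ appears, and for $j=i$ the right side equals $w_i(\bm y)$.
We also need an averaging rule. If $\phi(\bm y,z)$ has period one and mean zero
in $z$, and $r$ is an integer, then
\begin{equation}
\phi(\bm y,ry_j)\,\bm e_j\simeq O\big(\sup|\nabla_y\phi|/r\big). \label{avg}
\end{equation}
This follows by subtracting the gradient of
$r^{-1}\int_0^{ry_j}\phi(\bm y,z)dz$.

Apply first the shear $\bm y+f(ry_2)\bm e_1$. By Eq.~(\ref{pull}) the result is
$\simeq\bm H(\bm y,ry_2)$, where $\bm H$ does not depend on $r$ and $H_1=w_1$.
The same formula for constant shifts shows that
\[
\int_0^1\bm H(\bm y,z)\,dz\simeq\mathcal M_f\bm w
\equiv\int_0^1\bm w\big(\bm y+f(z)\bm e_1\big)\,dz .
\]
By Eq.~(\ref{avg}) we may replace $H_2$ by its mean in $z$, with an error
$O(1/r)$. For $d=2$ this shows that $\mathcal M_f$ is attainable.

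For $d=3$ the oscillation of $H_3$ remains. Apply next the shear
$\bm y+r^{-1}g(r^2y_3)\bm e_2$, where $g$ is smooth and periodic and $g(z)=z$ for
$\delta\le z\le1-\delta$. The derivatives of $H_2(\bm y,ry_2)$ in $y_1$ and
$y_3$ are bounded uniformly in $r$. By Eq.~(\ref{pull}), the new field is
therefore
\[
\simeq\Big(w_1,\ H_2(\bm y,ry_2),\ H_3\big(\bm y,ry_2+g(r^2y_3)\big)\Big)
+O(1/r).
\]
The second component is averaged as before. By Eq.~(\ref{avg}), the third may be
averaged over $r^2y_3$ with an error $O(r/r^2)$. That average is within
$O(\delta)$ of $\int_0^1H_3(\bm y,z)dz$. Taking $\delta$ small and then $r$
large, we see that $\mathcal M_f$ is attainable for $d=3$ as well.

Now let $f$ have mean zero and approach in $L^1(0,1)$ the quantile function of a
centered Gaussian of variance $2\nu h$. Then $\mathcal M_f$ tends to
$\exp(\nu h\partial_1^2)$ in $L^2$, uniformly on bounded families. Composing over
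the coordinate directions, we conclude that the heat operator
$\exp(\nu h\nabla^2)$ is attainable for every $h>0$.

The NS evolution is recovered by viscous splitting \cite{BM}. Let $\bm v$ solve
Eq.~(\ref{NS}) on $[0,\tau_*]$, with $\|\bm v\|_{H^{10}}\le M_0$. Divide the
interval into steps of length $h$. Starting from $\bm v(0)$, in each step apply
$\exp(\nu h\nabla^2)$ and then solve the Euler equation for a time $h$. Call the
result $\bm w(\tau)$. The heat operator is a contraction, and the Euler flow
obeys $\partial_\tau\|\bm w\|_{H^{10}}\le
C\|\nabla\bm w\|_\infty\|\bm w\|_{H^{10}}$. So $\bm w$ is bounded in $H^{10}$,
uniformly in $h$, as long as $\|\nabla(\bm w-\bm v)\|_\infty\le1$. By Taylor
expansion, one step then differs from the NS evolution by $O(h^2)$ in $L^2$.
That evolution multiplies the $L^2$ distance to $\bm v$ by at most
$\exp(h\sup\|\nabla\bm v\|_\infty)$. Hence $\|\bm w-\bm v\|_2=O(h)$. By
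interpolation, the condition on the gradient persists up to $\tau_*$ if $h$ is
small. All these bounds depend only on $\nu$, $\tau_*$ and $M_0$.

Fix a small $h$. At the start of each step apply pulses of total duration
$\theta\ll h$ that attain the heat operator, and then switch the background off.
Equation (\ref{euler}) controls the rest of the step. The delay changes $\bm w$
by $O(\theta)$ in $L^2$, which is covered by Eq.~(\ref{switch}). We choose the
accuracies from the last step back to the first, and finally replace $\bm w$ by
$\bm v$ using Eq.~(\ref{switch}). The number of pulses is fixed by $h$. Each has
$\int\|\bm A\|_{H^{-1}}d\tau=O(1/r)$, with $r$ as large as we wish.

This proves our second result. \emph{For any $\nu,\tau_*,M_0,\eta>0$ there are
$\eta_0>0$ and a smooth background $\bm A$ with the following properties. The
background vanishes outside a set $I$ of times of total length less than $\eta$,
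and $\int\|\bm A\|_{H^{-1}}d\tau<\eta$. For every smooth solution of the NS
equation on $[0,\tau_*]$ with $\|\bm v\|_{H^{10}}\le M_0$, and every
finite-energy solution of Eqs.~(\ref{model}) in this background,}
\begin{equation}
\epsilon+\Delta[\bm v](0)\le\eta_0\quad\Longrightarrow\quad
\Delta[\bm v](\tau)\le\eta\quad\text{for all }\tau\in[0,\tau_*]\setminus I.
\label{visc}
\end{equation}
One time-dependent Hamiltonian thus reproduces all these viscous flows, at any
Reynolds number, although its coarse-grained vector potential is arbitrarily
small.

We have shown that the proposal of \cite{FO} holds at the level of the quantum
equations of motion in an interacting CFT. The mechanism does not involve
thermalization. At finite density the quanta of $\chi$ are massive, and a slow
flow leaves their Doppler-shifted energy positive. By Eq.~(\ref{stress}), the
work that the flow does on them is bounded by the strain rate times the energy
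already stored in excitations. That energy can therefore grow only on the
turnover time of the flow. In two dimensions smooth flows are global, so the
result covers any fixed number of turnover times. In three dimensions it holds on
every closed interval before the first singularity; for singular periodic Euler
flows see \cite{ABC}. The derivation at finite $N$, and that of the thermal
viscosity in a hot neutral state, remain open.

\end{document}
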